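# Size scaling of failure strength with fat-tailed disorder under arbitrary load sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the range and geometry of load redistribution can change the size effect of a fiber bundle whose thresholds follow a power law with exponent $\mu$ and upper cutoff $K$. For $\mu\le1$ we prove that, at every system size and every stress, equal load sharing has the highest survival probability among all rules that do not know the thresholds of intact fibers. Without cutoff the order is reversed for $\mu\ge1$, and at $\mu=1$ the strength distribution depends on neither the rule nor the size. For $\mu<1$ we obtain two explicit scaling functions, both attained, which enclose the strength distribution of every rule. It follows that the median strength grows as $N^{1/\mu-1}$ with the number of fibers $N$ and peaks at a size of order $K^\mu$, for any lattice, dimension and interaction range. The mean of the peak stress does not show this growth.

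## I. Introduction

The strength of a disordered solid is a random quantity whose distribution depends on the size of the sample. Fiber bundle models isolate the two ingredients of this size effect, namely the scatter of local strength and the transfer of load from failed to intact elements [1]. Under equal load sharing (ELS) and moderate disorder, the mean strength falls to a finite limit with a correction of order $N^{-2/3}$ [2,3]. Under local load sharing (LLS), stress concentrations typically lead to a logarithmic decay [1].

Kádár, Danku and Kun [4] found a different behavior for power law thresholds with exponent $\mu<1$ and cutoff $K$. In their ELS simulations the strength rises as $N^{1/\mu-1}$ up to a size $N_c\sim K^\mu$ and decreases afterwards. They explained the rise by the strongest fiber, inferred a scaling form from a data collapse, and left open how other redistribution schemes behave. Danku, Pál and Kun [5] later simulated LLS on the square lattice. They observed the same rising branch, followed by a strength well below the ELS value. This evidence is numerical and covers two rules.

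Other comparisons of rules address different questions. Biswas and Sen [6] showed that ELS can be outperformed when the thresholds of intact fibers are known to the redistribution scheme. Stochastic comparisons in reliability theory concern the lifetimes of load sharing systems, see e.g. [7]. Our approach borrows the verification method of gambling theory, where small stakes are optimal in favorable games [8]. The special role of $\mu=1$ also appears in the theorem of Chen, Embrechts and Wang that averages of infinite-mean Pareto variables stochastically exceed a single one [9].

Here we treat all load sharing rules at once, at finite size and without simulations. The main result is that ELS is extremal, and that it changes from the strongest to the weakest rule at $\mu=1$. From it we derive sharp bounds on the size scaling of an arbitrary rule.

## II. Fiber bundle model with general load sharing

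The bundle has $N$ brittle fibers with independent thresholds $X_i$. As in [4], their survival function is

$$
G(u)=P(X\ge u)=\frac{u^{-\mu}-K^{-\mu}}{1-K^{-\mu}},\qquad 1\le u\le K, \tag{1}
$$

with $\mu>0$ and $1<K\le\infty$. The cutoff $K$ is called $\varepsilon_{max}$ in [4]. Note that $G(u)\le u^{-\mu}$ for all $u>0$. In the quasi-brittle phase, $\mu<1$ and $(1-\mu)^{-1/\mu}<K<\infty$, an infinite ELS bundle has the strength

$$
\sigma_\infty=\max_u uG(u)=\frac{s_\mu K^{1-\mu}}{1-K^{-\mu}},\qquad s_\mu=\mu(1-\mu)^{1/\mu-1}. \tag{2}
$$

No fiber breaks below unit load, so we start with all loads equal to 1. A *load sharing rule* acts at the start and after each failure. It selects a continuous path for the loads of the intact fibers, along which no load decreases and the total load grows without bound. The path is followed until a fiber reaches its threshold and is removed together with its load. The choice may depend measurably on the geometry, the entire past and independent random numbers, but not on the thresholds of intact fibers.

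The failure force $F_c$ is the largest total load ever carried by the intact fibers, and the strength is $\sigma_c=F_c/N$.

This definition contains the usual stress controlled dynamics. After a failure, the first part of the path redistributes the dropped load, and the rest adds external load. Instantaneous or parallel updates are replaced by linear interpolation. If another fiber fails on the way, the next path first completes the update. The total stays below the external force until equilibrium is restored, so $F_c$ is unchanged. Nearest neighbor transfer on any graph, with any load conserving convention for isolated fibers, is therefore included. So are long range, hierarchical and random transfer.

Let $X_{(k)}$ be the $k$th largest threshold. ELS keeps all loads equal and gives

$$
F_c^{\rm ELS}=\max_k\,kX_{(k)}. \tag{3}
$$

Every rule satisfies

$$
X_{(1)}\le F_c\le \sum_i X_i . \tag{4}
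$$

We also use the *sequential rule*, which loads one fiber until it breaks and then turns to the next.

## III. Fracture strength of finite bundles

The first result orders the rules.

**Theorem 1.** (a) Let $\mu\le1$ and $K\le\infty$. For every rule, every $N$ and every $\sigma>1$,

$$
P(\sigma_c\ge\sigma)\le P(\sigma_c^{\rm ELS}\ge\sigma). \tag{5}
$$

For $\mu<1$ the inequality is strict whenever, with positive probability, the total load first reaches $N\sigma$ with unequal loads on the intact fibers.

(b) For $\mu\ge1$ and $K=\infty$, inequality (5) is reversed.

Inequality (5) also covers rules that can unload fibers. Replacing each load by its running maximum gives a rule in our sense, with the same failures and no smaller total load.

The ordering is not evident, since a fat tail makes the most loaded fiber the least likely to break under a further increment. Without cutoff, an increment $d\ell$ breaks a fiber at load $\ell$ with probability $\mu\,d\ell/\ell$. The expected released load is $\mu\,d\ell$ for every fiber. Loading is thus a favorable game for $\mu<1$ and an unfavorable one for $\mu>1$, and the rule only selects the stakes.

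The second result shows that strengthening holds at each step in $N$ and at every quantile.

**Theorem 2.** Let $K=\infty$. Then $P(\sigma_c^{\rm ELS}\ge\sigma)$ is nondecreasing in $N$ for $\mu\le1$ and nonincreasing in $N$ for $\mu\ge1$.

At $\mu=1$, $K=\infty$ both directions of both theorems apply, so that

$$
P(\sigma_c\ge\sigma)=1/\sigma\qquad(\sigma\ge1)\quad\text{for every rule and every }N. \tag{6}
$$

For ELS this is equivalent to an identity of Daniels [2], recalled in Sec. V.

To state the size scaling, let $\mu<1$ and $x=N/K^\mu$. For $f>0$ put $b_k=\max\{(k/f)^\mu-1,\,0\}$ and define

$$
a_0=1,\qquad \sum_{i=0}^k\binom ki a_i\,b_k^{\,k-i}=0\quad(k\ge1), \tag{7}
$$

$$
Q(x,f)=\sum_{k\ge0}a_k\frac{x^k}{k!}. \tag{8}
$$

Let $Q_0(x)$ be the same series with $b_k=k^\mu$. Both series converge for all $x$. Below, the rule may be chosen differently for each $N$ and $K$.

**Theorem 3.** Let $\mu<1$.

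(a) If $K\to\infty$ and $N/K^\mu\to x>0$, then

$$
Q(x,f)-o(1)\le P(F_c<fK)\le e^{-xb_1}+o(1). \tag{9}
$$

(b) If $N\to\infty$ and $N/K^\mu\to0$, then for $y>0$

$$
Q_0(y^{-\mu})-o(1)\le P\big(\sigma_c<yN^{1/\mu-1}\big)\le e^{-y^{-\mu}}+o(1). \tag{10}
$$

In (9) and (10), ELS attains the left bound and the sequential rule attains the right bound.

(c) In the quasi-brittle phase, any median $\hat\sigma(N)$ of $\sigma_c$ satisfies

$$
\frac{N^{1/\mu-1}}{(x+\ln2)^{1/\mu}}\le\hat\sigma(N)\le\min\big\{2^{1/\mu}N^{1/\mu-1},\,2\sigma_\infty\big\}. \tag{11}
$$

For all sufficiently large $K$, the maximum of $\hat\sigma$ over $N$ lies between $1.4\,\sigma_\infty$ and $2\sigma_\infty$. It is attained at a size $c_1K^\mu\le N_c\le c_2K^\mu$, where $c_1,c_2>0$ depend only on $\mu$.

The exponent and the crossover scale are therefore the same for all rules. The limiting distribution is not, since

$$
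Q_0(x)=e^{-x}-\tfrac12(2^\mu-1)^2x^2+O(x^3).
$$

In particular, the strongest fiber alone does not determine the ELS strength, even deep in the rising regime.

## IV. Comparison of load sharing rules

### A. Levelling the loads

Fix a force $F>N$. We first remove the cutoff from the thresholds, so that a fiber intact at load $\ell$ survives to $\ell'>\ell$ with probability $(\ell/\ell')^\mu$. We use this law for all $\ell>0$. The process is stopped when the total load reaches $F$ or a single load reaches $K$. If all fibers break before it is stopped, we speak of *collapse*.

Collapse requires all thresholds to lie below $K$, and conditioning on this restores the law (1). Hence, for every rule,

$$
P(F_c<F)=(1-K^{-\mu})^{-N}P(\text{collapse}), \tag{12}
$$

and it suffices to compare collapse probabilities.

A state is an unordered list $\mathbf L$ of $n$ loads in $(0,K]$ with total $|\mathbf L|\le F$. *Levelling* is the rule that always raises the lowest loads together. Started from equal loads, it is ELS. Let $D(\mathbf L)$ be its collapse probability. We have $D(\emptyset)=1$, and $D=0$ if $|\mathbf L|=F$ or some load equals $K$. We extend $D$ by zero to larger loads.

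We use the following notation.

- $\mathbf L_t$ is the list with entries $\max(L_i,t)$, and $\mathbf L_t^-$ is $\mathbf L_t$ with one smallest entry deleted.
- $\theta\ge\min\mathbf L$ is the solution of $|\mathbf L_\theta|=F$. It is continuous in $\mathbf L$, and $\theta\le F/n$.
- $m(t)$ is the number of entries not exceeding $t$.
- $w(t)=\prod_i[L_i/\max(L_i,t)]^\mu$ is the probability of no failure up to level $t$.
- $\kappa(t)=\mu\,m(t)w(t)/t$ is the density of the level of the first failure.

Conditioning on the first failure gives, for $\tau\le\min(\theta,K)$,

$$
D(\mathbf L)=\int_0^\tau\kappa(t)D(\mathbf L_t^-)\,dt+w(\tau)D(\mathbf L_\tau). \tag{13}
$$

The last term vanishes at $\tau=\min(\theta,K)$. By induction on $n$, $D$ is continuous.

Now single out a fiber with load $\ell$, call the other loads $\mathbf M$, and put $\phi=-\partial_\ell D(\ell,\mathbf M)$. Let $\theta_0$ solve $|\mathbf M_{\theta_0}|+\theta_0=F$. There are two cases.

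*Low fiber, $\ell\le\theta_0$.* Here $\theta=\theta_0$. A smallest entry is always low. The process cannot stop below the level $\tau=\min(\theta_0,K)$, so raising the fiber to $\tau$ first does not alter the outcome. This gives

$$
D(\ell,\mathbf M)=D(\mathbf M)-C\ell^\mu,\qquad C=\tau^{-\mu}[D(\mathbf M)-D(\tau,\mathbf M)]. \tag{14}
$$

Here $C\ge0$, because an extra fiber can only increase the total at each level. Consequently

$$
\phi=\frac\mu\ell\,[D(\mathbf M)-D(\ell,\mathbf M)]. \tag{15}
$$

*High fiber, $\ell>\theta_0$.* Here $\theta<\theta_0$ solves $|\mathbf M_\theta|=F-\ell$, so $d\theta/d\ell=-1/m(\theta)$. Up to level $\theta$ the functions $m,w,\kappa$ are those of $\mathbf M$. Differentiating (13) with $\tau=\theta$ yields

$$
\phi(\ell,\mathbf M)=\int_0^\theta\kappa(t)\,\phi(\ell,\mathbf M_t^-)\,dt+\beta(\theta),\qquad
\beta(t)=\frac{\mu w(t)}t\,D(F-|\mathbf M_t|,\mathbf M_t^-). \tag{16}
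$$

The factor $m(\theta)$ has cancelled, so the one-sided derivatives agree where $m$ jumps.

The cost of raising the singled-out fiber instead of levelling will turn out to be

$$
\rho(\ell,\mathbf M)=\frac\mu\ell\,[D(\mathbf M)-D(\ell,\mathbf M)]-\phi(\ell,\mathbf M). \tag{17}
$$

It vanishes for a low fiber. For a high fiber, we apply (13) with $\tau=\theta$ to both $D(\mathbf M)$ and $D(\ell,\mathbf M)$ and use (16):

$$
\rho(\ell,\mathbf M)=\int_0^\theta\kappa(t)\,\rho(\ell,\mathbf M_t^-)\,dt
+\mu w(\theta)\left[\frac{D(\theta,\mathbf M_\theta^-)}{\ell}-\frac{D(\ell,\mathbf M_\theta^-)}{\theta}\right]. \tag{18}
$$

As $\ell\downarrow\theta_0$ the bracket tends to zero. So does the integral, since the fiber is low in each state $(\theta_0,\mathbf M_t^-)$. Thus (15) and (16) match at $\theta_0$. Induction on $n$ now shows that $D$ is continuously differentiable on the state space, with one-sided derivatives at its boundary. This also justifies the differentiation in (16).

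### B. Convexity of the collapse probability

The sign of (18) will follow from convexity of $D$ in a single load. To close the induction we prove it together with a second inequality.

**Lemma.** Let $\mu\le1$.

(i) $D(\ell,\mathbf M)$ is convex in $\ell\ge0$, where $D(0,\mathbf M)=D(\mathbf M)$.

(ii) Let $\ell<K$, and let $\mathbf M$ consist of $r\ge0$ entries equal to $t\le\ell$ and a remainder $\mathbf B$ with entries at least $t$. Put $c=F-\ell-|\mathbf B|$. Write $D$ and $\phi$ for the values at $(\ell,\mathbf M)$, and $D^-$ for the value of $D$ after deleting one of the $r$ entries. Then

$$
H_r:=c\,\phi-D-r\mu\,(D^--D)\ge0. \tag{19}
$$

For $\mu\ge1$ and $K=\infty$, $D$ is instead concave on $0\le\ell\le F-|\mathbf M|$, and $H_r\le0$.

*Proof.* Let $\mu\le1$. We use induction on the number $n$ of fibers. For $n=1$ only a low fiber and $r=0$ occur, and the arguments below need no induction hypothesis.

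*Part (i).* For a low fiber, convexity is clear from (14). Take $\theta_0\le\ell_1<\ell_2\le\min(K,F-|\mathbf M|)$, with corresponding levels $\theta_1>\theta_2$. Put $\lambda(t)=F-|\mathbf M_t|$, which is at least $\ell_1$ for $t\le\theta_1$. By induction $\phi(\cdot,\mathbf M_t^-)$ is nonincreasing, so (16) gives

$$
\phi(\ell_1,\mathbf M)-\phi(\ell_2,\mathbf M)\ge\int_{\theta_2}^{\theta_1}\big[\kappa(t)\,\phi(\lambda(t),\mathbf M_t^-)+\beta'(t)\big]dt. \tag{20}
$$

Consider a level $t$ that is not an entry of $\mathbf M$, and write $m=m(t)$. The state $(\lambda(t),\mathbf M_t^-)$ has $m-1$ entries equal to $t$, and its constant in (19) is $c=mt$. Let $D,\phi,D^-,H_{m-1}$ refer to this state.

We have $\lambda'=-m$ and $w'=-m\mu w/t$. By (15), the derivative of $D$ in each of the $m-1$ lowest entries is $-\mu(D^--D)/t$. The integrand of (20) is therefore $\mu w/t^2$ times

$$
\begin{aligned}
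&2mt\,\phi-(1+m\mu)D-(m-1)\mu(D^--D)\\
&\qquad=2H_{m-1}+(1-\mu)D+(m-1)\mu\,(D^--2D).
\end{aligned} \tag{21}
$$

The first term is nonnegative by induction, and the second because $\mu\le1$. For the third, note that the state has total load $F-t$. As a function of one of its entries equal to $t$, the collapse probability is convex by induction. It takes the values $D^-$, $D$ and $0$ at $0$, $t$ and $2t$. Hence $D^-\ge2D$.

Thus $\phi$ is nonincreasing and $D$ is convex up to $\min(K,F-|\mathbf M|)$. It is nonnegative and vanishes at that point, so its extension by zero is convex too.

*Part (ii).* For $r=0$, $D$ vanishes at the load $\ell+c$. Since a convex function lies above its tangent, $H_0=c\phi-D\ge0$.

In a fixed state $c=F-\ell-|\mathbf M|+rt$, so $H_r$ is affine in $r$. It is therefore enough to treat $r\ge1$ with all entries of $\mathbf B$ larger than $t$. We do so by a second induction, on the length of $\mathbf B$.

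Raise the $r$ entries together to a level $u$ between $t$ and $\tau=\min(\ell,\min\mathbf B,c/r)$. For $k\le r$, let $D_k(u)$, $\phi_k(u)$ and $H_k(u)$ refer to the state consisting of $\ell$, $\mathbf B$ and $k$ entries equal to $u$. The constant $c$ is the same for all $k$ and $u$. Equation (15) gives

$$
uD_k'=-k\mu\,(D_{k-1}-D_k), \tag{22}
$$

so that $H_k=c\phi_k-D_k+uD_k'$.

The linear system (22) does not contain $\ell$. Differentiating its integrated form in $\ell$ shows that $\phi_k$ solves it too. The system also commutes with $u\,d/du$, so $uD_k'$ is a further solution. Hence $H_k$ is a solution, and the induction on $n$ gives

$$
(u^{-r\mu}H_r)'=-r\mu\,u^{-r\mu-1}H_{r-1}\le0 .
$$

It remains to check that $H_r(\tau)\ge0$. There are three possibilities.

- If $\tau=\ell$, deleting the singled-out fiber or one of the $r$ entries leaves the same state. Then (15) gives $\mu(D^--D)=\ell\phi$, so $H_r$ equals the value $H_0\ge0$ of that state.
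- If $\tau=c/r<\ell$, the total load is $F$. Then $D=0$, and (16) gives $\phi=\mu D^-/\tau$. Hence $H_r=0$.
- If $\tau=\min\mathbf B$, the state has $r'>r$ lowest entries in $\mathbf M$ and a shorter remainder. Then $H_r$ is a convex combination of $H_0\ge0$ and $H_{r'}\ge0$.

For $\mu\ge1$ and $K=\infty$ all identities are unchanged. The function (14) is concave, the term $(1-\mu)D$ is nonpositive, and concavity gives $D^-\le2D$ and $H_0\le0$. The same induction then runs with each inequality reversed. The extension by zero is not needed, because all loads used lie within the state space. ∎

### C. Proof of Theorem 1

Let $\mu\le1$. The function $u\mapsto D(u,\mathbf M_\theta^-)$ in (18) is convex and vanishes at $u=\ell+\theta$. Since $\theta<\ell<\ell+\theta$,

$$
D(\ell,\mathbf M_\theta^-)\le\frac\theta\ell\,D(\theta,\mathbf M_\theta^-).
$$

The bracket in (18) is thus nonnegative, and $\rho\ge0$ by induction. For $\mu\ge1$ and $K=\infty$, concavity gives $\rho\le0$.

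Now take any rule and condition on its past. The thresholds of the intact fibers are then independent Pareto variables above their current loads. Let $\mathbf L(s)$ be the next path. Parametrize it by the total load, which makes it Lipschitz, and end it where the process would be stopped.

The probability of no failure up to $s$ is $p(s)=\prod_j[L_j(s_0)/L_j(s)]^\mu$, where $s_0$ is the starting point. Write $\mathbf L_{-j}$ for the state without fiber $j$, and $\rho_j=\rho(L_j,\mathbf L_{-j})$. By (17),

$$
\frac{d}{ds}\big[p\,D(\mathbf L)\big]=p\sum_j\dot L_j\Big[\rho_j-\frac\mu{L_j}D(\mathbf L_{-j})\Big].
$$

Here $p\mu\dot L_j/L_j$ is the probability density that the next failure is that of fiber $j$ at $s$. Moreover, $D=0$ at the end of the path. Integration shows that the expected change of $D$ during this stage equals the expectation of $\int\sum_j\rho_j\,dL_j$ over the part of the path actually travelled.

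There are at most $N$ stages, and the final value of $D$ is the indicator of collapse. Summing over the stages gives the exact identity

$$
P(\text{collapse})=P_{\rm ELS}(\text{collapse})+\Big\langle\int\sum_j\rho_j\,dL_j\Big\rangle. \tag{23}
$$

Together with (12) and the sign of $\rho$, this proves (5) and its reversal.

For strictness, let $\mu<1$ and let all loads be below $K$. By (14), $D(u,\mathbf M_\theta^-)$ has the form ${\rm const}-Cu^\mu$ on an interval to the right of $\theta$. Here $C>0$, since a convex function that is constant and positive on an interval cannot vanish later. The function is thus strictly convex there, and $\rho>0$ for every high fiber.

If the total reaches $F$ with $n$ unequal loads, one of them has been raised beyond $F/n$. At that time at least $n$ fibers were intact, so $\theta\le F/n$ and the fiber was high. The integral in (23) is positive on this event. ∎

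### D. Proof of Theorem 2

For $K=\infty$ we may rescale all loads so that $F=1$. Let $D_n(u)$ be the collapse probability of $n$ equal loads $u\le1/n$. These functions satisfy (22), with $D_0=1$. Put $d_n=D_{n-1}-D_n\ge0$ and $e_n=d_{n-1}-d_n$. From (22),

$$
\begin{aligned}
u^2D_n''&=n\mu\,[(1-\mu)d_n+(n-1)\mu\,e_n],\\
(u^{-n\mu}e_n)'&=-(n-2)\mu\,u^{-n\mu-1}e_{n-1}\qquad(n\ge2).
\end{aligned} \tag{24}
$$

Let $\mu\le1$. At $u=1/n$ we have $e_n=D_{n-2}-2D_{n-1}$, which is nonnegative by the argument following (21). Induction with (24) gives $e_n\ge0$ for all $u\le1/n$. Hence $D_n$ is convex.

For a bundle of $n$ fibers and $0<z\le1$, the probability of $\sigma_c^{\rm ELS}<1/z$ is $P_n(z)=D_n(z/n)$. Put $P_0=1$ and $\delta_n=P_{n-1}-P_n$. For $n\ge2$ define $z_1=z(n-1)/n$ and $z_2=z(n-2)/(n-1)$, so that $nz_1=z+(n-1)z_2$. Equation (22) and the convexity of $P_{n-1}$ give

$$
\begin{aligned}
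z\delta_n'-n\mu\,\delta_n&=\mu\,[\,nP_{n-1}(z_1)-P_{n-1}(z)-(n-1)P_{n-2}(z_2)\,]\\
&\le-(n-1)\mu\,\delta_{n-1}(z_2).
\end{aligned} \tag{25}
$$

The right side is zero for $n=2$, because $\delta_1(0)=0$. It is nonpositive for $n>2$ by induction. So $z^{-n\mu}\delta_n$ is nonincreasing, and it vanishes at $z=1$. Therefore $\delta_n\ge0$.

For $\mu\ge1$ the Lemma gives $e_n\le0$. Then $D_n$ is concave, and (25) and its conclusion are reversed. ∎

## V. Extreme order statistics

We now prove Theorem 3. By (4) and Theorem 1, the strength of any rule lies in distribution between two functions of the ordered thresholds, $X_{(1)}/N$ and $\max_kkX_{(k)}/N$.

*Limit laws.* The variables $G(X_i)$ are uniform on $(0,1)$. Let $U_1<\dots<U_N$ be their ordered values and put $g_k=G(F/k)$. By (3), $F_c^{\rm ELS}<F$ means that $U_k>g_k$ for all $k$. This probability is an iterated integral, as in Daniels' treatment [2].

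Define polynomials by $A_0=1$ and $A_k(z)=k\int_{Ng_k}^zA_{k-1}$. The iterated integral equals $A_N(N)/N^N$. Since $A_k'=kA_{k-1}$, Taylor expansion gives

$$
\sum_{k=0}^N\binom Nk\frac{A_k(0)}{N^k}=P(F_c^{\rm ELS}<F)\le P(F_c<F)\le[1-G(F)]^N. \tag{26}
$$

The condition $A_k(Ng_k)=0$ is the recursion (7) with $b_k$ replaced by $Ng_k$. In particular, $A_k(0)$ is a homogeneous polynomial of degree $k$ in $Ng_1,\dots,Ng_k$.

As $g_k$ is nondecreasing, induction on $k$ gives $|A_k(z)|\le(|z-Ng_k|+Ng_k)^k$. The $k$th term of (26) is therefore bounded by

$$
(2NF^{-\mu}k^\mu)^k/k!\,,
$$

which is summable for $\mu<1$. The same estimate shows that $Q$ and $Q_0$ converge.

In case (a) we take $F=fK$ and find $Ng_k\to xb_k$. In case (b) we take $F=yN^{1/\mu}$ and find $Ng_k\to k^\mu y^{-\mu}$. In both cases $NF^{-\mu}$ stays bounded, so dominated convergence turns (26) into (9) and (10), with equality on the left for ELS.

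For the sequential rule, $P(F_c<F)=\prod_{k=0}^{N-1}[1-G(F-k)]$. Since $N=o(F)$ in both limits, this tends to the right bound.

*The median.* Insert $F=(N^{-1}\ln2+K^{-\mu})^{-1/\mu}$ in the right side of (26). The result is below $1/2$, which gives the lower bound in (11).

Daniels' identity [2] states that, for $0\le\alpha\le1$, the event that $U_k\le k\alpha/N$ for some $k$ has probability $\alpha$. We have $g_k\le(k/F)\max_{u\le F}uG(u)$. With Theorem 1, this gives for every rule

$$
P(F_c\ge F)\le\frac NF\max_{u\le F}uG(u)\le\min\{NF^{-\mu},\,N\sigma_\infty/F\}. \tag{27}
$$

The upper bound in (11) follows.

To locate the maximum we need a better estimate at large $x$. Let $G_N(u)$ be the fraction of thresholds that are at least $u$, so that $\sigma_c^{\rm ELS}=\max_uuG_N(u)$. Fix $\epsilon>0$ and put $u_j=K(1+\epsilon)^{-j}$.

If $\sigma_c^{\rm ELS}>(1+\epsilon)^2\sigma_\infty$, then $u_j[G_N(u_j)-G(u_j)]>\epsilon\sigma_\infty$ for some $j\ge1$. Chebyshev's inequality and Theorem 1 give, for every rule,

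$$
P\big(\sigma_c>(1+\epsilon)^2\sigma_\infty\big)\le\sum_{j\ge1}\frac{u_j^{2-\mu}}{N\epsilon^2\sigma_\infty^2}\le\frac1{\epsilon^3s_\mu^2\,x}. \tag{28}
$$

Taking $\epsilon=0.1$ shows that $\hat\sigma\le1.21\,\sigma_\infty$ for $x>c_2=2000/s_\mu^2$. By (11), $\hat\sigma<\sigma_\infty$ for $x<c_1=(2^{-1/\mu}s_\mu)^{\mu/(1-\mu)}$.

At $x=(1/\mu-1)\ln2$, the lower bound in (11) equals $s_\mu K^{1-\mu}/\ln2$. As $1/\ln2>1.44$, the median at the nearest integer $N$ exceeds $1.4\,\sigma_\infty$ for large $K$. The maximum therefore lies in $c_1\le x\le c_2$. ∎

*The mean.* By (4), the second moment of $F_c/K$ stays bounded in the limit (a), so means converge along with distributions. For the ELS peak stress this establishes the scaling form $\langle\sigma_c\rangle\simeq\sigma_\infty\Psi(N/K^\mu)$, with

$$
\Psi(x)=\frac1{s_\mu x}\int_0^\infty[1-Q(x,f)]\,df. \tag{29}
$$

By Theorem 1, this is an asymptotic upper bound for every rule.

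The mean has no rising branch. Equation (4) gives $\langle\sigma_c\rangle\le\langle X\rangle$, and for ELS the mean is known to be nonincreasing in $N$ [10]. On the other side,

$$
N\langle\sigma_c\rangle\ge\langle X_{(1)}\rangle=\int_0^K[1-(1-G)^N]\,du .
$$

For $K\to\infty$ and $x\to0$, the integral $\langle X\rangle=\int_0^KG\,du$ is dominated by $u$ of order $K$, where $NG\to0$. Hence every rule has

$$
\langle\sigma_c\rangle\simeq\langle X\rangle\simeq(1-\mu)^{-1/\mu}\sigma_\infty
$$

throughout the regime in which the median grows. The mean is carried by rare bundles that contain a fiber near the cutoff.

## VI. Discussion

We have compared all load sharing rules that are blind to the thresholds of intact fibers. For power law disorder with $\mu\le1$ and any cutoff, none of them survives a given stress more often than ELS, at any size. The identity (23) expresses the loss exactly, as a cost accumulated whenever a fiber is loaded above the level $\theta$. Without cutoff this cost changes sign at $\mu=1$. For $\mu>1$, concentrating the load can only help.

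The anomalous size effect of Refs. [4,5] is thereby established for the typical strength of any lattice, dimension and interaction range. The growth exponent $1/\mu-1$, the crossover scale $K^\mu$ and the order of the peak strength follow from the threshold distribution alone. The rule determines only where the distribution lies between the bounds (9), and neither bound can be improved. For design this gives a definite limit: the ELS curve $Q$ can be surpassed only with knowledge of the individual thresholds, as in [6].

Our results concern the peak stress, whose growth appears in the quantiles but not in the mean. The averages of Ref. [4] were recorded at the last stable configuration before collapse. This is a different observable, and we have analyzed neither it nor the critical strain. We have also not determined the decay of a particular local rule far beyond $N_c$, or whether the square lattice rule of Ref. [5] attains the ELS bound in the limit (10). Equation (23) reduces the last question to estimating a nonnegative integral.
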